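\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
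\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fourier positivity on reductive subgroups]{Fourier Positivity for Spherical Functions\\ on Reductive Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-split real semisimple group and let $H$ be any quasi-split reductive subgroup whose Lie algebra contains no non-zero ideal of that of $G$. We prove that the restriction to $H$ of a tempered spherical function of $G$ has a strictly positive spherical transform. This extends the Fourier positivity theorem of Bj\"orklund, Liu, Yu and Zhang from split tori to non-abelian subgroups, including those for which the branching multiplicities are infinite. In particular, the integral of a product of three tempered spherical functions on $G$ never vanishes.

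The proof does not compute the transform. We show that a zero would force the period to vanish on almost all $K$-finite vectors, in the sense of growth, and that this is incompatible with the dimension of the space of $H$-orbits on a product of flag manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Restrictions to reductive subgroups}

Let $G$ be a real semisimple group with maximal compact subgroup $K$, and let $H<G$ be a reductive subgroup in which $K_H=H\cap K$ is maximal compact. A tempered spherical function $\phi_\lambda$ of $G$ restricts to a superposition of the tempered spherical functions $\phi^H_\nu$ of $H$. Outside of degenerate cases this superposition has a continuous density with respect to the Plancherel measure. Up to the sign of $\nu$, the density is the \emph{spherical period}
\begin{equation}\label{period}
\cP(\lambda,\nu)=\int_H\phi_\lambda(h)\,\phi_\nu^H(h)\,dh .
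\end{equation}
It is non-negative for formal reasons. The subject of this paper is whether it can vanish.

When $H$ is a split torus, $\cP(\lambda,\cdot)$ is an ordinary Fourier transform, and it gives the variance in central limit theorems for diagonal actions. When $(G,H)$ is a Gan--Gross--Prasad pair, it is the archimedean factor in the Ichino--Ikeda formula \cite{II}. When $H$ is the diagonal in $H\times H$, it is the Clebsch--Gordan density for the product of two spherical functions. In each case, positivity says that the spherical vector is a test vector at every point of the tempered spectrum.

\subsection*{Earlier work}

Bj\"orklund, Liu, Yu and Zhang \cite{BLYZ} raised the question for abelian subgroups, and proved that $\cP(\lambda,\nu)>0$ when $H$ is a maximal split torus, over any local field. They evaluate \eqref{period} for $\GL_n\supset\GL_{n-1}$ as a quotient of local $L$-factors \cite[Theorem~3.2]{BLYZ}, iterate, and reduce other groups to type $\mathrm A$. Their paper ends by pointing out that a direct treatment of general groups would call for the spherical periods of other pairs.

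The other positivity results known to us also rest on closed formulas. For triple products in rank one, see Mizony \cite{Mi} and Bernstein--Reznikov \cite{BR}; non-negativity for Jacobi functions is due to Flensted-Jensen and Koornwinder \cite{FK}. Kobayashi and Speh \cite{KS} evaluate symmetry breaking operators on spherical vectors for orthogonal groups of rank one, and the unramified $p$-adic calculations for spherical varieties are in \cite{II,Sa}. These formulas belong to situations with finite multiplicities; see \cite{Fr} for the real pairs of this kind. For a general pair the multiplicities are infinite and no product formula is expected. This is already the case for triple products on $\SL_3(\bR)$.

\subsection*{Notation and statement of results}

Let $\bG$ be a connected semisimple linear algebraic group over $\bR$ and let $\bH\subset\bG$ be a connected reductive subgroup. Put $G=\bG(\bR)$ and $H=\bH(\bR)$. We choose a Cartan involution $\theta$ of $G$ which preserves $H$, and put $K=G^\theta$ and $K_H=H^\theta$. We write $\fg=\fk\oplus\fp$ and $\fh=\fk_H\oplus\fp_H$ for the Cartan decompositions, and fix maximal abelian subspaces $\fa\subset\fp$ and $\fa_H\subset\fp_H$. The tempered spherical functions are those with $\lambda\in i\fa^*$ and $\nu\in i\fa_H^*$. Unless the contrary is stated, we assume that
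\begin{equation}\label{standing}
\text{$\bG$ and $\bH$ are quasi-split, and $\fh$ contains no non-zero ideal of $\fg$.}
\end{equation}
Split groups, complex groups and tori are quasi-split. If $\fg$ is simple, the second condition only says that $\fh\ne\fg$. It ensures that \eqref{period} converges absolutely for tempered parameters. We say that $\lambda$ belongs to the \emph{complementary series} if $\lambda\notin i\fa^*$, the spherical principal series with parameter $\lambda$ is irreducible, and $\phi_\lambda$ is positive definite.

\begin{maintheorem}\label{thmA}
For all $\lambda\in i\fa^*$ and $\nu\in i\fa_H^*$ we have
\[
\int_H\phi_\lambda(h)\,\phi^H_\nu(h)\,dh>0 .
\]
The same holds when $\lambda$ belongs to the complementary series and $\cP(\re\lambda,0)<\infty$.
\end{maintheorem}

The theorem applies, for instance, to every proper Levi subgroup and to the principal $\SL_2$ in a split simple group of rank at least two, and to every split or complex symmetric subgroup of a split or complex simple group. The pair $\GL_n\supset\GL_{n-1}$ is included by passing to $\PGL_n$. For the diagonal subgroup we obtain the following.

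\begin{corollary}\label{cor:triple}
If $G$ is quasi-split, then
\[
\int_G\phi_\lambda(g)\,\phi_\mu(g)\,\phi_\nu(g)\,dg>0\qquad\text{for all }\lambda,\mu,\nu\in i\fa^* .
\]
\end{corollary}

The next consequence is an interpolation theorem for eigenfunctions with one fixed eigenvalue. Let $v_\lambda$ be the spherical unit vector in the unitary principal series $\pi_\lambda$ of $G$.

\begin{corollary}\label{cor:interpolation}
Let $\lambda\in i\fa^*$. The representation of $H$ generated by $v_\lambda$ is isomorphic to $L^2(H/K_H)$. Every function in $L^2(H/K_H)$ with compact spectrum is the restriction of a function on $G/K$ of the form $g\mapsto(u,\pi_\lambda(g)v_\lambda)$, with $u$ in the Hilbert space of $\pi_\lambda$.
\end{corollary}

We can also treat general positive definite functions, and relax the hypothesis on $\bG$.

\begin{corollary}\label{cor:general}
Let $\bG$ be any connected semisimple group over $\bR$. Suppose that $\bH\subset\bG'\subset\bG$, where $\bG'$ is connected, semisimple and $\theta$-stable, and the pair $(\bG',\bH)$ satisfies \eqref{standing}. Let $\psi$ be a continuous bi-$K$-invariant positive definite function on $G$ with $\int_H|\psi|\,\phi_0^H\,dh<\infty$. If the Bochner measure of $\psi$ does not vanish on $i\fa^*$, then $\int_H\psi\,\phi_\nu^H\,dh>0$ for all $\nu\in i\fa_H^*$.
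\end{corollary}

Taking for $\bH$ a maximal split torus and for $\bG'$ a split subgroup containing it, one recovers the archimedean case of the main positivity theorem of \cite{BLYZ}.

Theorem~\ref{thmA} will be deduced from a statement which does not involve unitarity. Let $\cB$ be the product of the real flag manifolds of $G$ and $H$. For a complex parameter $\kappa=(\lambda,\nu)$, let $\pi_\kappa$ be the spherical principal series of $G\times H$ on $C^\infty(\cB)$, and let $V_\kappa$ be its space of $(K\times K_H)$-finite vectors. The spherical vector is the constant function $\one$. If $\cP(\re\lambda,\re\nu)<\infty$, then the orbital integrals
\begin{equation}\label{Lambda}
\Lambda f(\xi)=\int_H\big(\pi_\kappa(h,h)f\big)(\xi)\,dh,\qquad \xi\in\cB,
\end{equation}
converge for almost every $\xi$ and define a map $\Lambda:C^\infty(\cB)\to L^1(\cB)$.

\begin{maintheorem}\label{thmB}
Suppose that $\cP(\re\lambda,\re\nu)<\infty$ and that $\one$ generates $V_\kappa$ under the enveloping algebra. Then $\Lambda\one\neq0$.
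\end{maintheorem}

By Kostant \cite{Ko69}, the second hypothesis holds whenever $\re\kappa$ is dominant.

\subsection*{Some comments on the proof}

The argument is governed by the integer
\begin{equation}\label{c}
c=\dim\cB-\dim H=\tfrac12\big(\dim\fg-\dim\fh-\rank\fg_\bC-\rank\fh_\bC\big),
\end{equation}
where the second equality holds because both groups are quasi-split. It is zero for $\PGL_n\supset\GL_{n-1}$, and it equals one for triple products on $\SL_3(\bR)$.

The image of $V_\kappa$ under $\Lambda$ is filtered by the size of the $K$-types. Since there is a $c$-parameter family of $H$-orbits on $\cB$, the $n$-th step of this filtration has dimension at least of order $n^{c-1/2}$. On the other hand, the kernel of $\Lambda$ is stable under the algebra $U(\fg)^{\bH}$. If it contained $\one$, then the graded image would be a quotient of the cokernel of the restriction map
\[
\bC[\fg]^{\bH}\longrightarrow\bC[\fp]^{K_H},
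\]
taken modulo the invariants of positive degree of $\fg$ and of $\fh$. The main step is to show that this module has dimension at most $c-1$. The restriction map turns out to be surjective over the smooth points of $\Spec\bC[\fg]^{\bH}$, and this variety is smooth wherever its Poisson bracket has maximal rank. The remaining part of the support is isotropic in smaller symplectic leaves.

Letting the centralizer $U(\fg)^{\bH}$ act on multiplicity spaces is a classical device when $H=K$ \cite{LM}, and Kitagawa \cite{Ki} has used it to study branching laws. The structure of this algebra over its centre was determined by Knop \cite{Kn}. Our Lemma~\ref{lem:smooth} is close to Losev's results on fibres of invariant moment maps \cite{Lo}, and Lemma~\ref{lem:isotropic} is a version of the isotropy argument behind holonomicity theorems such as \cite{Li}. We give direct proofs of both lemmas.

\section{Preliminaries}

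\subsection{The pair}

Spherical functions depend only on the symmetric spaces. Replacing $\bG$ by its adjoint group and $\bH$ by its image therefore changes $\cP$ and $\Lambda$ only by a positive constant. From now on $\bG$ is adjoint.

Let $B$ be the Killing form of $\fg$. It is non-degenerate on the $\theta$-stable subalgebra $\fh$, so $\fg=\fh\oplus\fq$ with $\fq=\fh^\perp$. We write $x_\fh$ for the $\fh$-component of $x\in\fg$. We use $B$ to identify $S(\fg_\bC)$ with the algebra $\bC[\fg]$ of polynomials on $\fg_\bC$, and $U_j(\fg)$ denotes the standard filtration of the complex enveloping algebra.

\begin{lemma}\label{lem:faithful}
The group $\bH$ acts faithfully on $\fq_\bC$, and $\cP(0,0)<\infty$.
\end{lemma}

\begin{proof}
The subalgebra generated by $\fq$ is normalized by $\fh$ and by $\fq$, so it is an ideal. Its orthogonal complement is an ideal contained in $\fh$, and hence is zero. Since $\bG$ is adjoint, the first claim follows.

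For $X\in\fa_H$, let $4\rho_\fg(X)$ be the sum of the absolute values of the eigenvalues of $\ad X$ on $\fg$, and define $\rho_\fh$ and $\rho_\fq$ likewise. By Harish-Chandra's estimate \cite[Theorem~4.6.4]{GV}, the product $\phi_0\phi_0^H$ at $\exp X$ is at most a polynomial times $e^{-\rho_\fg(X)-\rho_\fh(X)}$. The Jacobian of the Cartan decomposition of $H$ is $O(e^{2\rho_\fh(X)})$. Finally $\rho_\fg-\rho_\fh=\rho_\fq$ is a norm on $\fa_H$, by the first claim.
\end{proof}

\subsection{Principal series}

Put $\widetilde G=G\times H$, and use tildes for the objects attached to this group. Thus $\widetilde G=\widetilde K\widetilde A\widetilde N$ and $\cB=\widetilde K/\widetilde M$. Let $d\xi$ be the invariant probability measure on $\cB$. If $\xi=k\widetilde M$ and $gk\in\widetilde K\exp(X)\widetilde N$, we put $j_\kappa(g,\xi)=e^{-(\kappa+\tilde\rho)(X)}$. This is a cocycle, and
\[
\big(\pi_\kappa(g)f\big)(\xi)=j_\kappa(g^{-1},\xi)\,f(g^{-1}\xi).
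\]
Integration over $\cB$ puts $\pi_\kappa$ and $\pi_{-\kappa}$ in duality, and
\[
\int_\cB\pi_\kappa(g,h)\one\,d\xi=\phi_\lambda(g)\,\phi^H_\nu(h).
\]
For imaginary $\kappa$ the module $V_\kappa$ is irreducible \cite{Ko69}. We regard $\fg$ as the first summand of $\tilde\fg=\fg\oplus\fh$, and write $\fh^\Delta$ for the diagonal copy of $\fh$. Since $\tilde\fg=\fh^\Delta\oplus\fg$, the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{PBW}
U_j(\tilde\fg)\one\subset U_j(\fg)\one+\fh^\Delta V_\kappa .
\end{equation}

The Casimir operator of $\tilde\fk$ is a non-negative elliptic operator on $\cB$. Let $\Pi_n$ be the orthogonal projection onto the sum of its eigenspaces with eigenvalue at most $n^2$.

\begin{lemma}\label{lem:degree}
If $\one$ generates $V_\kappa$, then there is an integer $C$ such that $\Pi_nV_\kappa\subset U_{Cn}(\tilde\fg)\one$ for all $n\ge1$.
\end{lemma}

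\begin{proof}
Filter $V_\kappa$ by the spaces $U_j(\tilde\fg)\one$. The vector $\one$ is killed by $\tilde\fk$ and is an eigenvector of $U(\tilde\fg)^{\widetilde K}$. Hence the graded module is a quotient of $\bC[\tilde\fp]$ by the ideal generated by the $\widetilde K$-invariants of positive degree. By Kostant and Rallis \cite{KR}, this ideal is the ideal of the nilpotent cone $\cN\subset\tilde\fp_\bC$. Moreover $\widetilde K_\bC$ has finitely many orbits on $\cN$, and each $\omega\in\cN$ satisfies $[x,\omega]=2\omega$ for some $x\in\tilde\fk_\bC$. We can thus take $x$ in finitely many conjugacy classes.

Let $f\in\bC[\cN]$ be homogeneous of degree $j$ and of $\widetilde K$-type $\delta$, and suppose that $f(\omega)\ne0$. The function $t\mapsto f(e^{t\ad x}\omega)=e^{2jt}f(\omega)$ is a matrix coefficient of the dual of $\delta$. So $-2j$ is an eigenvalue of $x$ in $\delta$, and $j$ is at most a constant times the square root of the Casimir eigenvalue of $\delta$. Therefore the types in $\Pi_nV_\kappa$ do not occur in the graded module in degrees above $Cn$.
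\end{proof}

\subsection{Non-negativity}

\begin{lemma}\label{lem:nonneg}
Let $\psi$ be a continuous bi-$K_H$-invariant positive definite function on $H$ with $\int_H|\psi|\phi_0^H\,dh<\infty$. Then $m(\nu)=\int_H\psi\,\phi^H_\nu\,dh$ is bounded, continuous and non-negative on $i\fa_H^*$.
\end{lemma}

\begin{proof}
Boundedness and continuity follow from $|\phi^H_\nu|\le\phi_0^H$. Let $F\in C_c^\infty(K_H\backslash H/K_H)$, and let $\mu$ be the spherical Plancherel measure. The inversion formula and Fubini's theorem give
\[
0\le\int_H\psi\cdot(F^**F)\,dh=\int m(\nu)\,|\widehat F(\nu)|^2\,d\mu(\nu).
\]
The transforms $\widehat F$ are dense in the Weyl invariant part of $L^2(\mu)$, and $\mu$ has full support.
\end{proof}

\section{Invariants of the pair}\label{sec:inv}

In this section all Lie algebras are complexified, and algebraic groups are identified with their complex points. Put $\bK=\bG^\theta$ and $\bK_H=\bH^\theta$. The latter is the complexification of $K_H$, so the two groups have the same invariants. Let
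\[
\varpi:\fg\to\cY=\Spec\bC[\fg]^{\bH}
\]
be the quotient map. The variety $\cY$ is irreducible and normal. Put $\ell=\rank\fg+\rank\fh$. Let $\tau_1,\dots,\tau_\ell\in\bC[\cY]$ be a system of homogeneous basic invariants of $\fg$, followed by a system of homogeneous basic invariants of $\fh$ evaluated at $x_\fh$. We consider the graded $\bC[\cY]$-module
\begin{equation}\label{C}
\cC=\bC[\fp]^{\bK_H}\Big/\Big(\bC[\fg]^{\bH}\big|_\fp+\sum_{i=1}^\ell\tau_i\,\bC[\fp]^{\bK_H}\Big).
\end{equation}

\begin{proposition}\label{prop:C}
The module $\cC$ is finitely generated, and its support has dimension at most $c-1$. In particular $\cC=0$ if $c=0$.
\end{proposition}

We shall use three standard facts about $\varpi$. The first two are consequences of Luna's slice theorem \cite{Lu}, and the third is due to Kempf and Ness \cite{KN}; see also \cite{PV}.
\begin{enumerate}[label=(F\arabic*)]
\item The points with closed $\bH$-orbit form a constructible set. Those which in addition have trivial stabilizer form the preimage of a smooth open set $\cY^{\rm fr}\subset\cY$, over which $\varpi$ is a principal bundle.
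\item If $\bH x$ is closed, then the stabilizer $S$ of $x$ is reductive, and the gradients at $x$ of the $\bH$-invariant polynomials fill the space $\fg^S\cap[\fh,x]^\perp$.
\item An orbit is closed if and only if it contains a vector $x$ with $\langle[T,x],x\rangle=0$ for all $T\in\fh$. Here $\langle\cdot,\cdot\rangle$ is the Hermitian form defined by $B$ and $\theta$. The same criterion applies to $\bK_H$ acting on $\fp$.
\end{enumerate}

\subsection{Free orbits}

\begin{lemma}\label{lem:free}
The set $\varpi(\fp)$ meets $\cY^{\rm fr}$. In particular $\dim\cY=\dim\fg-\dim\fh=\ell+2c$.
\end{lemma}

\begin{proof}
Put $\fs=\fp\cap\fq$ and let $\omega$ be a generic point of $\fa_H\oplus\fs$. The set $\bK_H(\fa_H\oplus\fs)$ is dense in $\fp$, and both groups are quasi-split. Hence the centralizer of $\omega$ in $\bG$ is a maximal torus, and the centralizer of $\omega_\fh$ in $\bH$ is the maximal torus $Z_{\bH}(\fa_H)$. The stabilizer of a vector in a torus depends only on which of its weight components are non-zero. So the stabilizer $S$ of $\omega$ in $\bH$ is the pointwise stabilizer of $\fa_H\oplus\fs$. It is diagonalizable and $\theta$-stable.

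Let $\fg'=\fh'\oplus\fq'$ be the sum of the non-trivial $S$-weight spaces in $\fg=\fh\oplus\fq$. The kernel of $\ad\omega$ is the Lie algebra of a torus containing $S$. Thus $\ad\omega$ is invertible on $\fg'$. It anticommutes with $\theta$, so $\tr(\theta|\fg')=0$. The same argument with $\omega_\fh$ gives $\tr(\theta|\fh')=0$, and hence $\tr(\theta|\fq')=0$. But $S$ fixes $\fs$, so $\fq'\subset\fk$. It follows that $\fq'=0$, and $S$ is trivial by Lemma~\ref{lem:faithful}.

Thus a dense open subset of $\fp$ consists of points with trivial stabilizer. It contains a real point $\omega$. For such a point $\langle[T,\omega],\omega\rangle=B([T,\omega],\omega)=0$, so its orbit is closed by (F3).
\end{proof}

\begin{lemma}\label{lem:codim}
The map $\tau=(\tau_1,\dots,\tau_\ell):\fg\to\bC^\ell$ is a submersion outside a subset of codimension at least two.
\end{lemma}

\begin{proof}
The non-regular elements of $\fg$ and of $\fh$ have codimension at least three. If $x$ and $x_\fh$ are regular, then by Kostant \cite{Ko63} the gradients of the two systems of basic invariants are bases of the centralizer of $x$ in $\fg$ and of the centralizer of $x_\fh$ in $\fh$. So $\tau$ is a submersion at $x$ unless some non-zero element of $\fh$ commutes with $x$.

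Outside a subset of codimension two in $\fh$, an element $y$ is regular and its semisimple part is annihilated by at most one positive root. Its centralizer is then an abelian algebra $\ft'\oplus\fn'$, where $\ft'$ is toral and $\fn'$ is spanned by at most one nilpotent element. Fix such a $y$ and let $z\in\fq$. The centralizer of $y+z$ in $\fh$ is algebraic. If it is non-zero, then $z$ is killed by a non-zero element of $\ft'$ or of $\fn'$. The kernels of these elements in $\fq$ form a finite family of subspaces. Each of them has codimension at least two, by Lemma~\ref{lem:faithful} and because a non-zero skew-symmetric operator has rank at least two.
\end{proof}

\subsection{Smooth points of the quotient}

The Poisson bracket $\{f,f'\}(x)=B(x,[\nabla f(x),\nabla f'(x)])$ preserves $\bC[\cY]$, and the functions $\tau_i$ are central in this subalgebra. Let $\cY^\circ$ be the set of points $y\in\cY$ for which there are $f_1,\dots,f_{2c}\in\bC[\cY]$ with $\det\{f_i,f_j\}(y)\ne0$. If $c=0$, then $\cY^\circ=\cY$.

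\begin{lemma}\label{lem:smooth}
The variety $\cY$ is smooth at every point of $\cY^\circ$.
\end{lemma}

\begin{proof}
Fix $f_1,\dots,f_{2c}$ and let $\cY'$ be the affine open set on which $\det\{f_i,f_j\}\ne0$. Put
\[
\Phi=(\tau_1,\dots,\tau_\ell,f_1,\dots,f_{2c}):\cY'\to\bC^{\ell+2c}.
\]
The source and the target have the same dimension by Lemma~\ref{lem:free}. Let $x\in\varpi^{-1}(\cY')$ be a point at which $\tau$ is a submersion, and suppose that $\sum a_i\,df_i+\sum b_j\,d\tau_j=0$ at $x$. Taking the bracket with each $f_k$ gives $a=0$, and then $b=0$. By Lemma~\ref{lem:codim}, the map $\Phi\circ\varpi$ is therefore a submersion outside codimension two.

Let $D\subset\cY'$ be a prime divisor. By normality, $D$ meets a smooth open set $O\subset\cY'$ on which it is defined by one equation. Since $\varpi$ is surjective, $\varpi^{-1}(D\cap O)$ is a non-empty hypersurface in $\varpi^{-1}(O)$. It contains a point at which $\Phi\circ\varpi$ is a submersion. So $\Phi$ is \'etale at some point of $D$. Consequently, the open set of smooth points of $\cY'$ at which $\Phi$ is \'etale has a complement of codimension at least two.

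On this open set there are vector fields $\partial_i$ with $\partial_i\Phi_j=\delta_{ij}$. By normality they extend to derivations of $\bC[\cY']$ satisfying the same relations. In characteristic zero, derivations are tangent to every component of the singular locus \cite{Se}. Our $\ell+2c$ derivations are linearly independent at every point, so such a component would have dimension $\ell+2c$. Hence the singular locus is empty.
\end{proof}

\subsection{Restriction to \texorpdfstring{$\fp$}{p}}

Put $\cL=\Spec\bC[\fp]^{\bK_H}$, and let $\iota:\cL\to\cY$ be induced by the inclusion $\fp\subset\fg$.

\begin{lemma}\label{lem:restriction}
A point of $\fp$ with closed $\bK_H$-orbit has closed $\bH$-orbit. The morphism $\iota$ is finite, and it is a closed immersion over the smooth locus of $\cY$.
\end{lemma}

\begin{proof}
If $\omega\in\fp$ and $T\in\fp_H$, then $[T,\omega]\in\fk$ is orthogonal to $\omega$. So the condition in (F3) for $\bK_H$ implies the condition for $\bH$, which proves the first assertion. In particular the fibre of $\iota$ over $\varpi(0)$ is a single point. Since $\iota$ is given by a map of graded algebras, it is finite. Its image $Z=\varpi(\fp)$ is closed and irreducible.

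The involution $\sigma=-\theta$ of $\fg$ normalizes $\bH$. It therefore acts on $\cY$, and it fixes $Z$ pointwise. Let $\omega\in\fp$ lie over $\cY^{\rm fr}$; such points exist by Lemma~\ref{lem:free}. If $h\in\bH$ and $h\omega\in\fp$, then
\[
h\omega=\sigma(h\omega)=\theta(h)\,\omega ,
\]
so $h\in\bK_H$. Thus $\iota$ is injective over $\cY^{\rm fr}$. It is therefore birational onto $Z$, and $\dim Z=\dim\fp-\dim\fk_H$.

The tangent space of $\cY$ at $\varpi(\omega)$ is $\fg/[\fh,\omega]$. Its $\sigma$-fixed part is $\fp/[\fk_H,\omega]$, which has the same dimension as $Z$. So $Z$ is an irreducible component of the fixed locus $\cY^\sigma$. The fixed locus of an involution on a smooth variety is smooth. Hence $Z$ is smooth wherever $\cY$ is, and a finite birational morphism onto a smooth variety is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $D$ be an irreducible closed subvariety of $Z=\varpi(\fp)$ on which $\tau$ vanishes. If $D$ does not meet $\cY^\circ$, then $\dim D\le c-1$.
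\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restriction}, every point of $D$ is the image of some $\omega\in\fp$ with closed $\bH$-orbit. Since $\tau(\omega)=0$, both $\omega$ and $\omega_\fh$ are nilpotent. There are finitely many nilpotent $\bK$-orbits in $\fp$ and finitely many nilpotent $\bK_H$-orbits in $\fp_H$ \cite{KR}. Using (F1), we can therefore find a smooth locally closed subvariety $\widetilde D\subset\fp$ dominating $D$ with the following properties: it consists of points with closed $\bH$-orbit, it lies in a single $\bK$-orbit, and its projection to $\fp_H$ lies in a single $\bK_H$-orbit. Choose $\omega\in\widetilde D$ at which $\varpi|_{\widetilde D}$ has rank $\dim D$.

Let $S$ be the stabilizer of $\omega$ in $\bH$. It is reductive, and it is $\theta$-stable because $\sigma\omega=\omega$. Put
\[
E=\fg^S\cap[\fh,\omega]^\perp,\qquad \Omega(e,e')=B(\omega,[e,e'])\quad(e,e'\in E).
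\]
By (F2), $E$ is the space of gradients of invariants at $\omega$. This has two consequences. First, $\Omega$ has rank less than $2c$, because $\varpi(\omega)\notin\cY^\circ$. Second, $\dim D$ is the dimension of the space of linear forms $B(\dot\omega,\cdot)|_E$, where $\dot\omega$ runs over the tangent space of $\widetilde D$ at $\omega$.

Let $\dot\omega$ be such a tangent vector. By the choice of $\widetilde D$ we have $\dot\omega\in[\fk,\omega]$, and $\dot\omega_\fh=[b,\omega_\fh]=[b,\omega]_\fh$ for some $b\in\fk_H$. Hence
\[
\dot\omega=[b,\omega]+[a,\omega],\qquad a\in\fk,\quad[a,\omega]\in\fq .
\]
The last condition says that $a\in[\fh,\omega]^\perp$. Let $\bar a$ be the image of $a$ under the $S$-equivariant projection onto $\fg^S$. This projection commutes with $\theta$ and preserves $[\fh,\omega]^\perp$, so $\bar a\in E\cap\fk$. For $e\in E$ we have $B([b,\omega],e)=0$. Since $\omega$ and $e$ are fixed by $S$, we obtain
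\[
B(\dot\omega,e)=B([a,\omega],e)=B([\bar a,\omega],e)=\Omega(e,\bar a).
\]
Thus $\dim D$ is at most the dimension of the image of $E\cap\fk$ in the symplectic space $E/\ker\Omega$. This image is isotropic, since $[\fk,\fk]$ is orthogonal to $\omega$. Its dimension is therefore less than $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
By Lemma~\ref{lem:restriction}, the cokernel of $\bC[\cY]\to\bC[\cL]$ is finitely generated, and it is supported in the intersection of $Z$ with the singular locus of $\cY$. By Lemma~\ref{lem:smooth}, the support of $\cC$ is then contained in $\big(Z\cap\tau^{-1}(0)\big)\setminus\cY^\circ$. Now apply Lemma~\ref{lem:isotropic}.
\end{proof}

\section{Orbital integrals}

We return to real groups. Throughout this section $\kappa=(\lambda,\nu)$ satisfies the hypotheses of Theorem~\ref{thmB}, and $H$ acts on $\cB$ through the diagonal embedding.

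\subsection{First properties}

Since $H$ is unimodular, \eqref{Lambda} can be written as
\[
\Lambda f(\xi)=\int_Hj_\kappa(h,\xi)\,f(h\xi)\,dh .
\]
By Tonelli's theorem,
\begin{equation}\label{bound}
\int_\cB\int_H|j_\kappa(h,\xi)|\,dh\,d\xi=\cP(\re\lambda,\re\nu)<\infty .
\end{equation}
Thus $\Lambda$ is bounded from $C(\cB)$ to $L^1(\cB)$. It is $H$-invariant, and so it annihilates $\fh^\Delta C^\infty(\cB)$.

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The kernel of $\Lambda$ in $C^\infty(\cB)$ is stable under $U(\fg)^{\bH}$.
\item If $O\subset\cB$ is a non-empty open set, then $\Lambda f_0\ne0$ for some $f_0\in C_c^\infty(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $u\in U(\fg)^{\bH}$ commutes with $\pi_\kappa(h,h)$. Let $u^t$ be its image under the principal anti-automorphism. For $f,f'\in C^\infty(\cB)$ we get
\[
\int_\cB\Lambda(\pi_\kappa(u)f)\,f'\,d\xi=\int_\cB\Lambda f\cdot\pi_{-\kappa}(u^t)f'\,d\xi ,
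\]
which proves (a).

For (b), let $\xi\in O$ be a point at which the inner integral in \eqref{bound} is finite. On the stabilizer $H_\xi$, the function $s\mapsto j_\kappa(s,\xi)$ is a character which factors through $\widetilde A$, and $j_\kappa(hs,\xi)=j_\kappa(h,\xi)j_\kappa(s,\xi)$. Right invariance of Haar measure forces $|j_\kappa(s,\xi)|=1$. The positive continuous integrable function $|j_\kappa(\cdot,\xi)|$ is then right $H_\xi$-invariant, so $H_\xi$ is compact, and $j_\kappa(s,\xi)=1$.

Hence $f\mapsto\Lambda f(\xi)$ is the image, under the injection $H/H_\xi\to\cB$, of a finite measure with a nowhere vanishing density. Its restriction to $O$ is non-zero. Fix a countable subset of $C_c^\infty(O)$ which is dense for the supremum norm. For almost every $\xi\in O$, some member $f$ of this set has $\Lambda f(\xi)\ne0$. One of them must do so on a set of positive measure.
\end{proof}

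\subsection{A lower bound for the growth}

\begin{proposition}\label{prop:lower}
There is $\varepsilon>0$ such that $\dim\Lambda(\Pi_nV_\kappa)\ge\varepsilon\,n^{c-1/2}$ for all large $n$.
\end{proposition}

\begin{proof}
The manifold $\cB$ is the Zariski dense set of real points of a flag variety. By Rosenlicht's theorem \cite{PV}, the field of real $\bH$-invariant rational functions on this variety has transcendence degree at least $\dim\cB-\dim H=c$. Choose algebraically independent elements $r_1,\dots,r_c$. The set $O\subset\cB$ on which $r=(r_1,\dots,r_c)$ is regular and submersive is open, $H$-invariant and of full measure. Choose $f_0\in C_c^\infty(O)$ with $\Lambda f_0\neq0$.

For a trigonometric polynomial $t$ on $\mathbb T^c=\bR^c/\bZ^c$, put $f_t=(t\circ r)f_0\in C^\infty(\cB)$. Since $r$ is invariant,
\[
\Lambda f_t=(t\circ r)\,\Lambda f_0 .
\]
The image of the measure $|\Lambda f_0|\,d\xi$ on $\mathbb T^c$ is non-zero and absolutely continuous. So there are a set $A\subset\mathbb T^c$ of measure $\alpha>0$ and a constant $\varepsilon_1>0$ with $\|\Lambda f_t\|_1\ge\varepsilon_1\int_A|t|$ for all $t$.

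Let $\mathcal T_m$ be the space of trigonometric polynomials of degree at most $m$ in each variable, and put $d=\dim\mathcal T_m=(2m+1)^c$. On this space $\|t\|_\infty\le d^{1/2}\|t\|_2$. The Hermitian form $\int_A|t|^2$ has trace $\alpha d$, and its eigenvalues lie in $[0,1]$. So at least $\alpha d/2$ of them are at least $\alpha/2$. For $t$ in the span $\mathcal T_m'$ of the corresponding eigenvectors, we have
\begin{equation}\label{large}
\|\Lambda f_t\|_1\ \ge\ \varepsilon_1\|t\|_\infty^{-1}\int_A|t|^2\ \ge\ \tfrac12\,\varepsilon_1\alpha\,d^{-1/2}\|t\|_2 .
\end{equation}

On the other hand, for every integer $k$ the $C^k$-norm of $f_t$ is $O_k(m^kd^{1/2}\|t\|_2)$. Put $s=\dim\cB$. For $k>s$, the Sobolev inequality and \eqref{bound} give
\begin{equation}\label{small}
\|\Lambda(f_t-\Pi_nf_t)\|_1\le C_k\,n^{s-k}\,m^k\,d^{1/2}\|t\|_2 .
\end{equation}
Take $m=\lfloor n^{1-\delta}\rfloor$ with $\delta=1/(2c+1)$, and fix $k$ with $\delta k>s+c$. Since $d=O(n^c)$, the right side of \eqref{small} is smaller than that of \eqref{large} when $n$ is large and $t\ne0$. Thus $t\mapsto\Lambda\Pi_nf_t$ is injective on $\mathcal T_m'$. Finally $\dim\mathcal T'_m\ge\frac\alpha2\,n^{c(1-\delta)}$, and $c(1-\delta)>c-\frac12$. When $c=0$ the torus is a point, and the argument applies unchanged.
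\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Define $\gamma:U(\fg)\to L^1(\cB)$ by $\gamma(u)=\Lambda(\pi_\kappa(u)\one)$, and put $\cM_j=\gamma(U_j(\fg))$. By Lemma~\ref{lem:degree} and \eqref{PBW},
\begin{equation}\label{inclusion}
\Lambda(\Pi_nV_\kappa)\subset\cM_{Cn}.
\end{equation}

The map $\gamma$ vanishes on $U(\fg)\fk$. It is invariant under $\Ad(K_H)$, because $\Lambda$ is $H$-invariant and the diagonal copy of $K_H$ fixes $\one$. Passing to symbols and averaging over $K_H$, we obtain a graded surjection
\[
\bar\gamma:\bC[\fp]^{K_H}\longrightarrow\bigoplus_{j\ge0}\cM_j/\cM_{j-1}.
\]

If $z$ is in the centre of $U(\fg)$, then $\gamma(zu)$ is a scalar multiple of $\gamma(u)$. The same is true if $z$ is in the centre of $U(\fh)\subset U(\fg)$. Indeed, $\Lambda$ annihilates $\fh^\Delta V_\kappa$, so applying $z$ in the first factor of $\tilde\fg$ has the same effect under $\Lambda$ as applying $z^t$ in the second factor, where it acts by a scalar. Each $\tau_i$ is the symbol of an element $z$ of one of these two kinds, and has positive degree. Hence $\bar\gamma$ vanishes on $\tau_i\,\bC[\fp]^{K_H}$.

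Now suppose that $\Lambda\one=0$. By Lemma~\ref{lem:Lambda}(a), $\gamma$ vanishes on $U(\fg)^{\bH}$. By symmetrization, every homogeneous element of $\bC[\fg]^{\bH}$ is the symbol of an element of $U(\fg)^{\bH}$. So $\bar\gamma$ also vanishes on $\bC[\fg]^{\bH}|_\fp$, and it factors through the module $\cC$ of \eqref{C}. By Proposition~\ref{prop:C} and the Hilbert--Serre theorem,
\[
\dim\cM_j\le\sum_{i\le j}\dim\cC_i=O(j^{c-1}).
\]
In view of \eqref{inclusion}, this contradicts Proposition~\ref{prop:lower}. \qed

\section{Positivity}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In both cases of the theorem $V_\kappa$ is irreducible and unitarizable, and $\cP(\re\lambda,\re\nu)=\cP(\re\lambda,0)$ is finite. Let $(\cdot,\cdot)$ be the invariant inner product on $V_\kappa$ with $(\one,\one)=1$. There is a conjugate linear bijection $J:V_\kappa\to V_{-\kappa}$ such that $(f,f')=\int_\cB f\cdot Jf'\,d\xi$. By \eqref{bound}, the formula
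\[
\beta(f,f')=\int_H\big(\pi_\kappa(h,h)f,f'\big)\,dh=\int_\cB\Lambda f\cdot Jf'\,d\xi
\]
defines a Hermitian form on $V_\kappa$, and $\beta(\one,\one)=\cP(\lambda,\nu)$.

We claim that $\beta$ is positive semi-definite. In each variable it annihilates $\fh^\Delta V_\kappa$ and is invariant under the diagonal action of $K_H$. By \eqref{PBW}, it is therefore enough to consider vectors $f=u\otimes\one$, where $u$ is a $K$-finite and $K_H$-fixed vector in the principal series $\pi_\lambda$ of $G$. For these,
\[
\beta(f,f)=\int_H(\pi_\lambda(h)u,u)\,\phi^H_\nu(h)\,dh .
\]
The matrix coefficient is positive definite and bi-$K_H$-invariant, and it is bounded by a multiple of $\phi_{\re\lambda}$. The claim follows from Lemma~\ref{lem:nonneg}.

If $\cP(\lambda,\nu)=0$, the Cauchy--Schwarz inequality gives $\beta(\one,f')=0$ for all $f'$. Then the integrable function $\Lambda\one$ is orthogonal to all $\widetilde K$-finite functions on $\cB$, and so it vanishes. This contradicts Theorem~\ref{thmB}.
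\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
The diagonal in $\fg\oplus\fg$ contains no non-zero ideal. Apply Theorem~\ref{thmA} to the diagonal subgroup of $\bG\times\bG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interpolation}]
For $F\in C_c(H/K_H)$, put $TF=\int_HF(h)\,\pi_\lambda(h)v_\lambda\,dh$. Then $\|TF\|^2$ is the quadratic form of convolution with $\phi_\lambda|_H$. Under the Fourier transform on $H/K_H$, this convolution becomes multiplication by $\cP(\lambda,\nu)$, up to the sign of $\nu$. The multiplier is bounded and continuous by Lemma~\ref{lem:nonneg}, and it is strictly positive by Theorem~\ref{thmA}. So $T$ extends to a bounded injective intertwining operator from $L^2(H/K_H)$ onto a dense subspace of the representation generated by $v_\lambda$. Its polar decomposition gives the isomorphism. Moreover, every function with compact spectrum lies in the range of $T^*T$, and $T^*u(h)=(u,\pi_\lambda(h)v_\lambda)$.
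\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Write $\psi=\psi_1+\psi_2$, where $\psi_1\neq0$ is the contribution of $i\fa^*$ to the Bochner decomposition and $\psi_2$ is positive definite. Temperedness is preserved by restriction to closed subgroups. Hence $\psi_1|_{G'}$ is the integral of the tempered spherical functions of $G'$ against a non-zero finite positive measure; see \cite[Propositions~2.1 and~2.2]{BLYZ}. By Lemma~\ref{lem:faithful}, Fubini's theorem and Theorem~\ref{thmA} for $(\bG',\bH)$, the integral $\int_H\psi_1\phi^H_\nu\,dh$ converges absolutely and is strictly positive. The function $\psi_2=\psi-\psi_1$ then satisfies the hypothesis of Lemma~\ref{lem:nonneg}, so its contribution is non-negative.
\end{proof}

\begin{remark}
The method is qualitative, and it gives no counterpart of the exponential lower bounds obtained in \cite{BLYZ} for the diagonal torus of $\SL_n$. It uses the enveloping algebra in an essential way, and so it does not apply over $p$-adic fields. The quasi-split hypothesis enters through Lemma~\ref{lem:free} and the second equality in \eqref{c}. We expect Theorem~\ref{thmA} to hold for all real forms, but beyond Corollary~\ref{cor:general} we have not proved this.
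\end{remark}

\end{document}
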